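# A short proof of the classification of geodesic networks in the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne proved that exactly 27 geodesic networks occur in the directed landscape. He also found the dimension of the set of endpoints of each network, and decided which of these sets are dense. We give a shorter proof of all these statements. The degree bounds follow from one estimate for four non-colliding Brownian motions. All 27 networks come from one perturbation of a deterministic model.

## 1. Introduction

Let $L(p;q)$ be the directed landscape [DOV], where $p=(x,s)$, $q=(y,t)$ and $s<t$. A *geodesic* is a continuous path, directed forward in time, along which $L$ is additive. The *network* $\Gamma(p;q)$ is the union of the geodesics from $p$ to $q$. Its *graph* has as vertices $p$, $q$ and the points where two of these geodesics meet without agreeing locally. The edges are the arcs between vertices, directed by time.

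Let $N(G)$ be the set of pairs $(p;q)$ whose graph is isomorphic to $G$. We give the plane the metric $|x-x'|^{1/2}+|s-s'|^{1/3}$, and pairs of points the sum metric. We write $\dim$ for Hausdorff dimension.

**Theorem 1** ([D, Theorem 1.1]). *Almost surely, a directed graph $G=(V,E)$ is the graph of some network if and only if:*

1. *$G$ is finite, planar and loop-free;*
2. *$G$ has exactly one source $p$ and exactly one sink $q$;*
3. *the graph induced on $V\setminus\{p,q\}$ has no undirected cycle;*
4. *every vertex other than $p,q$ has degree $3$;*
5. *$k=\deg p$ and $\ell=\deg q$ belong to $\{1,2,3\}$.*

*Up to isomorphism and reversal of all edges, there are $27$ such graphs.*

**Theorem 2** ([D, Theorem 1.2]). *Almost surely, for each such graph,*
$$\dim N(G)=d(G):=12-\frac{|V|+k^2+\ell^2}{2}.$$
*If $d(G)=0$, then $N(G)$ is countably infinite. The set $N(G)$ is dense if $G$ has a bridge (an edge whose removal disconnects it), and nowhere dense otherwise.*

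**Previous work.** To my knowledge, [D] contains the only earlier proof of these theorems. Bates, Ganguly and Hammond [BGH] studied coalescence and pairs of disjoint geodesics. Bhatia [Bh] independently ruled out interior cycles. Networks between fixed times and networks of infinite geodesics are treated in [DP] and [RS].

**What is new.** The proof is new, and it uses no result of these five papers. There are three main simplifications.

- *One estimate gives all degree bounds.* In [D], four-stars, crossings and triple branchings are excluded separately. The tools are the extended landscape, Gelfand–Tsetlin patterns and Radon–Nikodym bounds for the Airy line ensemble. We need none of these. We compare $L$ with its stationary measure, in which $n$ geodesic arms at a point force $n$ independent Brownian motions not to collide. This costs $\varepsilon^{\binom n2}$, and there are only $\varepsilon^{-5}$ locations. Hence $n\le3$.
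- *Finiteness needs no further estimate.* A network has at most four faces.
- *One construction gives all networks.* It replaces the topological construction of stars and the inductive construction of forests in [D]. The endpoints are found by Brouwer's theorem, and they are automatically stars.

The dimension upper bound then follows by slicing, and countability by one switch of geodesics.

Some ideas are borrowed. From [D] I take the reflection of Brownian lines in Proposition 7, the raising of the top Airy line in Lemma 9, and the dimension comparison in Step 6 of Section 7. The proof of Lemma 4(a) adapts [BBS]. The extremal point argument in Section 8 is in the spirit of [Gw] and [D].

## 2. Inputs

We use four general facts about the landscape. Brownian motions are two-sided, with variance $2$. Routine measurability checks are omitted.

**(I1) Basic properties** ([DOV, §§9–13], [DV, Proposition 1.23]). The landscape is independent on disjoint time strips. Its law is invariant under translations and under time reversal. Almost surely:

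- $L(p;q)=\max_z\,[L(p;z,r)+L(z,r;q)]$ for every intermediate time $r$;
- $L$ is locally Hölder of every exponent less than $1$ in our metric;
- every pair is joined by a geodesic, which is unique for rational pairs;
- there is a random $C$ such that, for all $u=(x,s;y,t)$,

$$\Big|L(u)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{1/3}\log^2\Big(2+\|u\|+\frac1{t-s}\Big).\tag{1}$$

We record three standard consequences, with the convention $L(p;p)=0$.

*Switching.* If $L(p;w)+L(w;q)=L(p;q)$, then any geodesic from $p$ to $w$, followed by any geodesic from $w$ to $q$, is a geodesic.

*Quadrangle inequality.* For $x_1<x_2$ and $y_1<y_2$,
$$L(x_1,s;y_2,t)+L(x_2,s;y_1,t)\le L(x_1,s;y_1,t)+L(x_2,s;y_2,t).\tag{2}$$
Indeed, geodesics for the two terms on the left must meet. If equality holds, the meeting point lies on geodesics for both terms on the right. So (2) is strict when the latter geodesics are unique and disjoint.

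*Compactness.* Geodesics whose endpoint pairs lie in a compact set are uniformly bounded, by (1). They are also uniformly Hölder of every exponent $\alpha<2/3$. To see this, apply (1) to three equally spaced points of a geodesic $\gamma$. This gives $|\gamma(r+2h)-2\gamma(r+h)+\gamma(r)|\le C'|h|^\alpha$, and hence
$$|\gamma(r+h)-\gamma(r)|\le\tfrac12|\gamma(r+2h)-\gamma(r)|+C'|h|^\alpha,$$
which we iterate. Uniform limits of geodesics are geodesics.

**(I2) The stationary horizon** ([BSS, Theorem 2.1 and the definition in its appendix]). Put
$$(f\triangleright g)(x)=f(x)+\sup_{u\le x}\,[g(u)-f(u)].$$
Let $B_1,\dots,B_k$ be independent Brownian motions with drifts $1,\dots,k$. A *horizon* with $k$ lines is the tuple
$$f_i=B_1\triangleright(B_2\triangleright(\cdots\triangleright B_i)),\qquad 1\le i\le k,\tag{3}$$
with each line taken up to an additive constant. Each $f_i$ is a Brownian motion with drift $i$.

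Start a horizon at time $s$, independently of $L$, and put $f_i(p)=\max_x[f_i(x)+L(x,s;p)]$. Then $(f_i(\cdot,r))_{i\le k}$ is a horizon for each $r>s$. By time reversal we may also run a horizon backward.

**(I3) Absolute continuity** ([SV, Theorem 1.2]). Let $h_0$ be continuous and bounded above, and let $h(z)=\max_x[h_0(x)+L(x,s;z,t)]$. On compact intervals, the increments of $h$ are absolutely continuous in law with respect to those of Brownian motion.

Consequently, for disjoint compact intervals $I_i$ and continuous functions $g_i$, the vector $(\max_{I_i}(h+g_i))_{i\le k}$ has a density modulo constant vectors. For Brownian motion, this follows by conditioning on the increments inside the intervals.

**(I4) The Airy sheet** (used only in Lemma 9). The sheet $S(x,y)=L(x,0;y,1)$ is a measurable function of a parabolic Airy line ensemble $A_1>A_2>\cdots$, and the following hold.

(a) Given the rest of the ensemble, $A_1$ on an interval is a Brownian bridge conditioned to stay above $A_2$ [CH].

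(b) We have $S(0,\cdot)=A_1$. For rational $x>0$, the increments of $S(x,\cdot)-A_1$ are the limits, as $n\to\infty$, of the increments of
$$R_n(y)=\max_{u_n\le u\le y}[P_n(u)-A_1(u)],\qquad u_n=-\sqrt{n/(2x)}.$$
Here $P_n(u)$ is the last passage value from $(u_n,n)$ to $(u,2)$, a continuous function determined by $A_2,\dots,A_n$. For $x<0$ the mirror image holds ([DOV, Definition 8.1], [DV, §1.11]).

(c) For fixed $x$, the averages of $S(x,y)+(x-y)^2$ over $y=1,\dots,n$, and over $y=-1,\dots,-n$, converge almost surely to a deterministic constant. This is ergodicity of the Airy process [PS].

## 3. Coalescence

We transfer information from the horizon to $L$ with the following lemma.

**Lemma 3 (steering).** *Fix a realization of $L$ satisfying (I1). Let $x_1<\dots<x_k$, let $\delta>0$, and let $K$ be a compact set above time $s$. With positive probability, a horizon started at time $s$ has this property: for all $p\in K$ and all $i$, every maximizer defining $f_i(p)$ is within $\delta$ of $x_i$.*

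*Proof.* Let $\bar x$ be the point of $[x_1-\delta,x_k+\delta]$ nearest to $x$. Put $\phi_i(x)=ix-M|\bar x-x_i|$. For $i<j$, the function $\phi_j-\phi_i$ has slope at least $1$. By the Cameron–Martin theorem, with positive probability
$$|B_i(x)-\phi_i(x)|\le(1+|x|)/(2k)\quad\text{for all }i,x,$$
after adding constants to the $B_i$.

Suppose that $|f-\phi_i|\le\alpha(1+|x|)$ and $|g-\phi_j|\le\beta(1+|x|)$, where $i<j$ and $\alpha+\beta\le1$. The slope bound gives $|f\triangleright g-\phi_j|\le(2\alpha+\beta)(1+|x|)$. By induction, $|f_i-\phi_i|\le1+|x|$.

By (1), there is now a $C$, independent of $M$ and of $p\in K$, such that $f_i(x)+L(x,s;p)$ is at least $-C$ at $x_i$ and at most $C-M\delta$ when $|x-x_i|\ge\delta$. Take $M$ large. ∎

By Fubini's theorem, for almost every $L$ we can choose a steered horizon that also has any prescribed almost sure property of the pair (landscape, horizon). We always steer in this way.

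**Lemma 4.** *Almost surely the following hold for every rational $r$, every compact $K$ below time $r$, and every compact $K'$ above time $r$.*

(a) *The geodesics from $K$ to $K'$ take finitely many positions at time $r$.*

(b) *If $z$ is rational and $z'$ is close enough to $z$, then $L(p;z',r)-L(p;z,r)$ does not depend on $p\in K$, and $L(z',r;q)-L(z,r;q)$ does not depend on $q\in K'$.*

*Proof.* Choose rational $s<r<t$ with $K$ below $s$ and $K'$ above $t$. Let $J$ be a compact interval containing $[z-1,z+1]$ for each position $z$ in (a) and for the point $z$ in (b). The geodesics from $K$ to $J\times\{r\}$ cross time $s$ in some interval $[-n,n]$.

Start a horizon with two lines at time $s$. Steer it, for $J\times\{r\}$, to within $1$ of $-n-1$ and $n+1$, and write $f_i$ for $f_i(\cdot,r)$. By (2), for $|x|\le n$ the increments of $L(x,s;\cdot,r)$ on $J$ lie between those of $f_1$ and $f_2$. Maximizing over $x$ shows that
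$$L(p;\cdot,r)-f_1\ \text{ and }\ f_2-L(p;\cdot,r)\ \text{ are nondecreasing on }J,\qquad p\in K.\tag{4}$$
An independent horizon, run backward from time $t$, gives $g_1,g_2$ with the same property for $L(\cdot,r;q)$, $q\in K'$.

(b) The function $f_2-f_1$ is the running maximum of a Brownian motion with drift. It is therefore almost surely constant near each rational point. The same holds for $g_2-g_1$. Now use (4).

(a) Put $F_i=f_i+g_i$. A geodesic position $z$ maximizes $L(p;\cdot,r)+L(\cdot,r;q)$. By (4), $F_2\le F_2(z)$ on $[z-1,z]$ and $F_1\le F_1(z)$ on $[z,z+1]$. So if $z\in I=[u,u+h]$ and $h\le1/2$, then
$$\max_{[u-1/2,\,u]}F_2\le\max_IF_2,\qquad \max_{[u+h,\,u+h+1/2]}F_1\le\max_IF_1.\tag{5}$$

We bound the probability of (5) under the law (3). Let $\omega$ be the sum of the oscillations on $I$ of the four underlying Brownian motions. Then $\max_IF_2\le F_2(u)+\omega$ and $\max_IF_1\le F_1(u+h)+\omega$. So (5) forces both
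$$\max_{[u-1/2,\,u]}F_2-F_2(u)\quad\text{and}\quad\max_{[u+h,\,u+h+1/2]}F_1-F_1(u+h)$$
to be at most $\omega$. These are Brownian maxima, with bounded densities. The first depends only on Brownian increments to the left of $I$, and the second only on increments to the right. By independence, (5) has probability at most $C\,\mathbb E\omega^2=O(h)$.

By Fatou's lemma, the number of grid intervals of length $h$ in a bounded window that satisfy (5) has finite $\liminf$ as $h\to0$. Infinitely many geodesic positions would make this number tend to infinity. ∎

By (a), a convergent sequence of geodesics eventually agrees with its limit at any given rational interior time.

Call a point *tame* if it is rational, or if it has rational time and lies in the interior of some geodesic. By (a) there are countably many tame points. For any $\eta>0$, those at time $r$ can be listed measurably in terms of the landscape on the time strip $[r-\eta,r+\eta]$.

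**Lemma 5.** *Almost surely, the geodesic between any two tame points at different times is unique.*

*Proof.* Fix rational $s<r<t$ and $\eta>0$ with $s+\eta<r<t-\eta$. Let $a$ and $b$ be entries of the lists at times $s$ and $t$. Condition on the landscape outside the strip $(s+\eta,r)$. This determines $a$, $b$, $L(a;\cdot,s+\eta)$ and $L(\cdot,r;b)$. By (I3), the function $L(a;\cdot,r)+L(\cdot,r;b)$ almost surely has different maxima on disjoint rational intervals, so its maximizer is unique. Distinct geodesics differ at some rational time $r$, and there are countably many choices. ∎

## 4. The five conditions are necessary

Say that $(f_1,\dots,f_k)$ *climbs* on an interval $I$ if there are $z_1<\dots<z_k$ in $I$ with
$$(f_{i+1}-f_i)(z_{i+1})>(f_{i+1}-f_i)(z_i)\qquad\text{for all }i<k.$$
A *record* of a function $D$ is a point $u$ with $D(u)=\sup_{(-\infty,u]}D$.

**Lemma 6.** *If the horizon (3) climbs on $I$, then each $B_{i+1}-B_i$ has a record in $I$.*

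*Proof.* For $i\ge2$ let $g_i=B_2\triangleright(\cdots\triangleright B_i)$. Then $R_i=f_i-B_1$ is the running maximum of $g_i-B_1$. Put $R_1=0$. All the $R_i$ are nondecreasing, so climbing gives $R_i(z_i)>R_i(z_{i-1})$ for $i\ge2$. Thus the maximum defining $R_i(z_i)$ is attained at some $u_i\in(z_{i-1},z_i]$. In particular, $u_2$ is a record of $B_2-B_1$. For $2\le i<k$,
$$(g_{i+1}-g_i)(u_{i+1})\ge(R_{i+1}-R_i)(z_{i+1})>(R_{i+1}-R_i)(z_i)\ge(g_{i+1}-g_i)(u_i).$$
So $(g_2,\dots,g_k)$ climbs on $I$, and we conclude by induction. ∎

Call $v=(z,r)$ an *$(a,b)$-junction* if there are rational times $s<r<t$, *ends* $x_1<\dots<x_a$ at time $s$, and ends $y_1<\dots<y_b$ at time $t$, such that:

- geodesics joining $v$ to different ends never meet except at $v$;
- if $a,b\ge1$, the geodesic from $(x_1,s)$ to $(y_1,t)$ is unique and contains $v$.

**Proposition 7.** *Let $n=a+b$. Almost surely, if $n\le3$, the $(a,b)$-junctions are covered by countably many sets of upper box dimension at most $5-\binom n2$. If $n\ge4$, there are none.*

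*Proof.* **Rational ends.** Approximate $y_j$ by rationals. Along a subsequence, geodesics from $v$ to the approximations converge to a geodesic $\gamma_j$ ending at $y_j$. They eventually agree with $\gamma_j$ at a fixed rational time $t'\in(r,t)$, so we may make them follow $\gamma_j$ until $t'$. After $t'$ they are uniformly close to $\gamma_j$. Do the same for the $x_i$. Likewise, the geodesic between the approximations of $x_1$ and $y_1$ eventually meets the original one before and after $v$, and can be switched to pass through $v$.

We may therefore fix rational ends and a rational box $K\subset\mathbb R\times(s,t)$. It suffices to treat the points $v\in K$ that are joined to these ends by $n$ geodesic *arms* meeting only at $v$, and that lie on a geodesic from $x_1$ to $y_1$ if $a,b\ge1$.

**Comparison.** Run a horizon $f$ with $a$ lines forward from time $s$, and an independent horizon $g$ with $b$ lines backward from time $t$. By Lemmas 3 and 4(b), we can steer them so that all the functions
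$$f_i(p)-L(x_i,s;p),\qquad g_j(p)-L(p;y_j,t)$$
are constant on a neighbourhood of $K+[-2,2]\times\{0\}$.

Fix a small $\eta>0$. For dyadic $\varepsilon$, cover $K$ by $O(\varepsilon^{-5})$ grid boxes of width $\varepsilon^2$ and height $\varepsilon^3$. For a box with centre $(z_0,r_0)$, put $r_\pm=r_0\pm\varepsilon^3$ and $I=[z_0-\varepsilon^{2-\eta},z_0+\varepsilon^{2-\eta}]$. *Mark* the box if $f(\cdot,r_-)$ and $g(\cdot,r_+)$ both climb on $I$ and, when $a,b\ge1$,
$$f_1(u,r_-)+g_1(u,r_+)\le f_1(z_0,r_-)+g_1(z_0,r_+)+\varepsilon^{1-\eta},\qquad z_0-1\le u\le z_0.\tag{6}$$

For the steered horizons and small $\varepsilon$, every box containing one of our points $v=(z,r)$ is marked. Indeed, by the Hölder bound on geodesics, the arms cross times $r_\pm$ inside $I$. The crossing points are tame, so the remaining parts of the arms are unique and disjoint geodesics. The strict form of (2) then gives climbing. Also, $f_1(\cdot,r)+g_1(\cdot,r)$ attains its maximum over $[z-2,z+2]$ at $z$. The Hölder continuity of $L$ gives (6).

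**The estimate.** We now bound the unconditioned probability that a box is marked. The tuples $f(\cdot,r_-)$ and $g(\cdot,r_+)$ are independent horizons. Represent them as in (3) by Brownian motions $B'_i$ and $B_j$, and consider the list
$$-B'_a,\ \dots,\ -B'_1,\ B_1,\ \dots,\ B_b.$$
Its consecutive differences are $B'_{i+1}-B'_i$, $B_1+B'_1$ and $B_{j+1}-B_j$. Outside an event of superpolynomially small probability, each oscillates by at most $\varepsilon^{1-\eta}$ on $I$. If the box is marked, Lemma 6 and (6) then show that every consecutive difference $D$ satisfies
$$D(u)\le D(z_0)+\varepsilon^{1-\eta},\qquad z_0-1\le u\le z_0.$$

Read leftward from $z_0$, this implies that $n$ independent Brownian motions, started at spacing $\theta=2\varepsilon^{1-\eta}$, do not collide for unit time. Without drifts, the Karlin–McGregor formula gives probability $O(\theta^{\binom n2})$ for this event; see [Gr]. With drifts, the Cameron–Martin theorem and Hölder's inequality give $\theta^{\binom n2-o(1)}$.

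By Markov's inequality and Borel–Cantelli, almost surely at most $\varepsilon^{-5+(1-\eta)\binom n2-\eta}$ boxes are marked for all small dyadic $\varepsilon$. For $n\ge4$ and small $\eta$, this bound is less than $1$. For $n\le3$, let $\eta\to0$. ∎

**Proof of necessity in Theorem 1.** Let $\Gamma=\Gamma(p;q)$. A *face* is a bounded component of the complement of $\Gamma$.

Take a point of a face. Among the geodesics from $p$ to $q$ that pass to its left there is a rightmost one, $\gamma_-$, by switching and compactness. Similarly there is a leftmost one, $\gamma_+$, passing to its right. Every geodesic from $p$ to $q$ is at most $\gamma_-$ or at least $\gamma_+$. So the face is the region between $\gamma_-$ and $\gamma_+$, from a *birth* point where they separate to a *death* point where they meet again.

*Every face is born at $p$ or dies at $q$.* Otherwise, take tame points on $\gamma_-$ before the birth and after the death. They are joined by two geodesics, contrary to Lemma 5.

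*There are at most four faces.* Suppose three faces are born at $p$. At a rational time just after $p$, they separate four points of $\Gamma$. Geodesics from $p$ to these points lie in $\Gamma$ and cannot cross a face. So $p$ is a $(0,4)$-junction, which is impossible. Likewise at most two faces die at $q$.

By Lemma 4(a), distinct points of $\Gamma$ at a rational time are separated by a face. Hence, between consecutive birth and death times, two geodesics either coincide or are separated by a face. So $\Gamma$ is a finite graph, and conditions 1 and 2 hold. A cycle avoiding $p$ and $q$ would enclose a face with interior birth and death, so condition 3 holds.

Finally, a vertex with $a$ incoming and $b$ outgoing edges is an $(a,b)$-junction: take its ends on these edges, close to the vertex. Thus $a+b\le3$. Interior vertices have degree at least $3$ by definition, so conditions 4 and 5 hold. ∎

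## 5. The 27 graphs

Let $G$ satisfy conditions 1–5. Cutting $p$ into $k$ leaves and $q$ into $\ell$ leaves turns $G$ into a forest, say with $c$ trees. A trivalent tree with $n$ leaves has $n-2$ other vertices. So $|V|=k+\ell+2-2c\le6$, and $G$ has $\kappa=k+\ell-1-c$ bounded faces. Therefore
$$d(G)=10-\binom k2-\binom\ell2-\kappa=D_k+D_\ell+c-1,\qquad (D_1,D_2,D_3)=(5,3,0).\tag{7}$$
In particular $d(G)\ge0$, with equality exactly when $k=\ell=3$ and $c=1$.

A tree has *type* $(a,b)$ if it has $a$ leaves at $p$ and $b$ leaves at $q$. It then has $a-1$ merges (M) and $b-1$ splits (S). It is determined by the directed tree on these vertices together with their labels. A vertex with two incoming edges in this smaller tree must be M. One with two outgoing edges must be S. The other labels are free. Up to reversal, the counts are as follows.

| Type | Shapes and numbers of labellings | Total |
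|---|---|---|
| $(1,1),(1,2),(1,3)$ | one each | 3 |
| $(2,2)$ | M→S and S→M | 2 |
| $(2,3)$ | →→: 3; ←→: 1; →←: 1 | 5 |
| $(3,3)$ | →→→: 5; →→←: 3; →←→: 2; claw: 2 | 12 |

The path →→→ has six labellings, but MSSM and SMMS are reversals of each other. The only nonplanar graph with at most six vertices and degrees at most three is $K_{3,3}$, and it arises from exactly one labelling of the claw. This leaves $21$ graphs with $c=1$.

For $c\ge2$, the possibilities up to reversal are $(1,1)+(1,1)$, $(1,1)+(1,2)$, $(1,2)+(2,1)$, two of the form $(1,1)+(2,2)$, and three copies of $(1,1)$. The total is $21+6=27$.

We will also need that *$G$ has a planar drawing with all edges going upward.* Add an edge from $p$ to $q$. Only two vertices can now have degree above three, so by Kuratowski's theorem the only possible obstruction to planarity is a $K_{3,3}$ using the new edge. Its other four vertices would span a cycle, contrary to condition 3. So we have a planar acyclic graph whose only source and only sink are adjacent. Such a graph has an upward planar drawing [DT].

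## 6. Upper bounds

**Lemma 8.** *Let $a_1,a_2,a_3$ be points at a common time, listed from left to right. Suppose that each of $p,p'$ is joined to them by three unique geodesics that meet only at their start. If $L(p;a_i)-L(p';a_i)$ does not depend on $i$, then $p=p'$.*

*Proof.* By symmetry, assume that $p$ is not later than $p'$, and that $p'$ is weakly left of the geodesic from $p$ to $a_2$. The geodesic from $p'$ to $a_3$ meets that geodesic at some point $w$. Then
$$[L(p;w)+L(w;a_3)]+[L(p';w)+L(w;a_2)]=L(p;a_2)+L(p';a_3)=L(p;a_3)+L(p';a_2).$$
Each bracket is at most the corresponding term on the far right. So $w$ also lies on the geodesic from $p$ to $a_3$. Hence $w=p$, which forces $p'=p$. ∎

Let $(p;q)\in N(G)$. Choose rational times $t_1<t_2<t_3<t_4$ strictly between those of $p$ and $q$, with all interior vertices in $(t_2,t_3)$. Let $a_i,a'_i$ ($i\le k$) and $b'_j,b_j$ ($j\le\ell$) be the points of the network at these four times. They are tame.

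Let $\mathcal E$ be the set of $(i,j)$ such that a geodesic from $p$ to $q$ passes through $a_i$ and $b_j$. By switching, the bipartite graph $\mathcal E$ has $c$ components. With $X_i=L(a_i;a'_i)$ and $Y_j=L(b'_j;b_j)$, we have
$$L(p;q)=\big[L(p;a_i)+L(a'_i;b'_j)+L(b_j;q)\big]+X_i+Y_j,\qquad(i,j)\in\mathcal E.\tag{8}$$

**Countability.** If $d(G)=0$, then $k=\ell=3$ and $\mathcal E$ is connected. By (8), the tame points and $\mathcal E$ determine the vectors $(L(p;a_i))_i$ and $(L(b_j;q))_j$ up to constants. By Lemma 8 and its time reversal, they determine $(p;q)$. So $N(G)$ is countable.

**The bound $\dim N(G)\le d(G)$.** Take a small rational $\eta>0$. Let $\mathcal F$ be generated by the landscape outside the strips $(t_1+\eta,t_2-\eta)$ and $(t_3+\eta,t_4-\eta)$. The lists of tame points at the four times are $\mathcal F$-measurable.

The expression $L(p;a_{i'})+L(a_{i'};a'_i)$ has a strict maximum at $i'=i$. This remains true if we replace the numbers $L(p;a_{i'})$ by close enough rationals $u_{i'}$. Put $h(z)=\max_i[u_i+L(a_i;z,t_2-\eta)]$. Choose disjoint rational intervals $I_i$ around the points of the network at time $t_2-\eta$. Then
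$$X_i=-u_i+\max_{z\in I_i}\,[h(z)+L(z,t_2-\eta;a'_i)].\tag{9}$$
There is a time-reversed formula for $Y_j$.

There are countably many choices for $\mathcal E$, the rational data and the indices of the tame points. Fix one choice, and define $X$ and $Y$ by these formulas. Given $\mathcal F$, they are independent, and by (I3) each has a density modulo constants.

Let $\Phi(p;q)$ be the vector of brackets in (8), and let $\Pi(X,Y)=(X_i+Y_j)_{(i,j)\in\mathcal E}$. Take both modulo constants. The linear map $\Pi$ has a kernel of dimension $c+1$, so its range has dimension $\kappa$. Given $\mathcal F$, the vector $\Pi(X,Y)$ has a density on this range. Equation (8) says that
$$\Phi(p;q)=-\Pi(X,Y).$$

Let $Q$ be the set of pairs in which $p$ is a $(0,k)$-junction with ends $a_i$ and $q$ is an $(\ell,0)$-junction with ends $b_j$. Our pair lies in $Q$, and both $Q$ and $\Phi$ are determined by $\mathcal F$. It is therefore enough to show that $\dim(Q\cap\Phi^{-1}(u))\le d(G)$ for Lebesgue-almost every $u$ in the range of $\Pi$.

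By Proposition 7 and (7), $Q$ is a countable union of sets $Q_0$ of upper box dimension at most $d(G)+\kappa$. We may assume that $\Phi$ is Hölder on $Q_0$ with every exponent less than $1$. Let $n_\varepsilon(u)$ count the grid boxes of diameter of order $\varepsilon$ that meet $Q_0\cap\Phi^{-1}(u)$. Each box is counted for a set of $u$ of measure at most $\varepsilon^{\kappa-o(1)}$. Hence
$$\int n_\varepsilon(u)\,du\le\varepsilon^{-d(G)-o(1)}.$$
Markov's inequality and Borel–Cantelli, along dyadic $\varepsilon$, complete the proof. ∎

## 7. Construction of the networks

The next lemma lets us reward paths for passing through small intervals.

**Lemma 9.** *Let $V\ge0$ be a Lipschitz function supported on a finite union $J$ of disjoint compact intervals. The Airy sheet $S$ can be coupled with a continuous function $S^V$, whose law is absolutely continuous with respect to that of $S$, so that*
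$$S^V(x,y)\le S(x,y)+V(y)\qquad\text{for all }x,y.$$
*Equality holds on $[-n,n]\times\mathbb R$ if $S(x,\cdot)-S(0,\cdot)$ is constant on each interval of $J$ for all $|x|\le n$.*

*Proof.* Replace $A_1$ by $A_1+V$. By (I4a) and the Cameron–Martin theorem, the new ensemble is absolutely continuous in law with respect to the old one. Let $S^V$ be its sheet. It also satisfies (I4b) and (I4c).

Fix a rational $x>0$. Each running maximum $R$ in (I4b) becomes a running maximum $R^V\le R$. The difference $R-R^V$ vanishes to the left of $J$ and does not increase outside $J$. On an interval of $J$ it increases by no more than $R$ does.

By (I4c), it follows that $S^V(x,\cdot)=S(x,\cdot)$ to the left of $J$. Passing to the limit in (I4b), we find that $S(x,y)+V(y)-S^V(x,y)$ lies between $0$ and the total increase of $S(x,\cdot)-S(0,\cdot)$ over $J$. The case $x<0$ is symmetric, and continuity gives all $x$. ∎

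Fix $G$ satisfying conditions 1–5. We show that almost surely $N(G)$ is infinite and has dimension at least $d(G)$.

**Step 1: a deterministic model.** Draw $G$ upward, with its $m\ge0$ interior vertices at heights $\frac12,\dots,m-\frac12$, with $p$ below $0$ and with $q$ above $m$. At each height $j=0,\dots,m$, name the points of the drawing $(1,j),(2,j),\dots$ from left to right. We call these *nodes*, and regard them as points of space-time.

Join nodes on consecutive levels if the drawing has an upward path between them. This gives a forest $F$ with $c$ trees. A *route* $\mathbf i=(i_0,\dots,i_m)$ picks one node on each level. It is an *$F$-route* if it is a path in $F$.

There are node weights $\nu$ such that
$$W(\mathbf i)=-\frac{i_0^2}2-\sum_{j=1}^m(i_j-i_{j-1})^2-\frac{i_m^2}2+\sum_{j=0}^m\nu(i_j,j)$$
equals $0$ on $F$-routes and is at most $-1$ on all other routes.

To find them, consider two consecutive levels. The edges between them form the graph of a nondecreasing surjection $\sigma$ from one level to the other. Choose integers $\psi(i')$ with $\psi(i'+1)-\psi(i')=2\max\sigma^{-1}(i')+1$. Then
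$$i'^2-\psi(i')-(i-i')^2=2ii'-\psi(i')-i^2$$
has a unique maximum over $i'$ at $i'=\sigma(i)$. Give node $i'$ the weight $i'^2-\psi(i')$, and give node $i$ minus this maximum. Sum these weights over the layers, and add $i^2/2$ on level $0$ and on level $m$.

**Step 2: coordinates for the endpoints.** For an integer $R$, put $\Lambda(x,s;y,t)=R^{-2}L(Rx,s;Ry,t)$. This rescaling changes neither graphs nor dimensions, so we may work with $\Lambda$. By (1), as $R\to\infty$, $\Lambda$ converges locally uniformly to the parabola $-(x-y)^2/(t-s)$.

For $p=(x,-\tau)$, put $w_i(p)=\Lambda(p;i,0)+i^2/2$ and
$$\Theta(p)=\begin{cases}(x,\ \tau-2),&k=1,\\ (\tau-2,\ w_2-w_1),&k=2,\\ (w_2-w_1,\ w_3-w_2),&k=3.\end{cases}$$
Call the entries $x$ and $\tau-2$, where present, the *free coordinates*.

For the parabola, the $w_i$ vanish at $(0,-2)$, and
$$w_{i+1}-w_i=\frac{2x-2i-1}{\tau}+\frac{2i+1}2.$$
In that case $\Theta$ is a homeomorphism from a small closed disc $K$ about $(0,-2)$ onto a set containing a square $[-2\rho,2\rho]^2$. Take $K$ of radius less than $1$, and so small that $|w_i|<1/10$ on it.

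By Brouwer's fixed point theorem, for all large $R$ we have
$$\Theta(K)\supset[-\rho,\rho]^2,\qquad |w_i|<1/5\ \text{ on }K.\tag{10}$$
Symmetrically, put $w'_i(q)=\Lambda(i,m;q)+i^2/2$, and define a disc $K'$ about $(0,m+2)$ with the same properties.

**Step 3: gates.** The *gate* of the node $(i,j)$ is $[i-\delta,i+\delta]\times\{j\}$, where $\delta<1/2$. Let $V_j$ have a tent of height $H+\nu(i,j)>0$ on each gate of level $j$, and vanish elsewhere.

Keep $\Lambda$ before time $-1$ and after time $m$. For $0\le j\le m$, replace the sheet $S_j=\Lambda(\cdot,j-1;\cdot,j)$ by $S_j^{V_j}$, using Lemma 9 independently for each $j$. Sample the rest of the landscape from its conditional law given these pieces. The resulting landscape $\Lambda'$ is absolutely continuous in law with respect to $\Lambda$. In particular, all the results proved so far hold for it.

For $p\in K$ and $q\in K'$, the positions of the $\Lambda'$-geodesics at times $-1,\dots,m$ are the maximizers of
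$$T'=\Lambda(p;z_{-1},-1)+\sum_{j=0}^mS_j^{V_j}(z_{j-1},z_j)+\Lambda(z_m,m;q).$$
Let $T\ge T'$ be the same expression with $S_j(z_{j-1},z_j)+V_j(z_j)$ in the sum.

We choose $R$ large, then $H$ and $n$ large, and then $\delta$ small. With probability at least $1/2$, (10) and the following two statements hold for all $p\in K$ and $q\in K'$.

- *Every maximizer of $T$ has $z_0,\dots,z_m$ in gates, and all its coordinates in $[-n,n]$.* Indeed, $T\le\Lambda(p;q)+\sum_jV_j(z_j)$. So missing the gates on some level gives at most $mH+O(1)$, whereas passing through nodes gives $(m+1)H-O(1)$. The constants do not depend on $H$ or $\delta$. Also, $z_{-1}$ lies on a $\Lambda$-geodesic from $K$ to a gate, and these geodesics are bounded.
- *Moving from a node $v$ to a point $z$ of its gate changes the incoming value of $\Lambda$ by $e^-_v(z)$ and the outgoing value by $e^+_v(z)$, whatever the other endpoint.* This is Lemma 4(b), with the other endpoint in $K$, in $K'$, or in $[-n,n]$ at an adjacent integer time. The functions $e_v^\pm$ tend uniformly to $0$ with $\delta$.

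By the equality case of Lemma 9, $T'=T$ at the maximizers of $T$. So $T$ and $T'$ have the same maximizers.

For each node $v=(i,j)$, choose a point $v^*$ of its gate maximizing $e^-_v+V_j+e^+_v$. This point does not depend on $p$ or $q$. Maximizing $T$ within the gates, we see that the points $v^*$ along a route lie on a $\Lambda'$-geodesic from $p$ to $q$ exactly when the route maximizes
$$w_{i_0}(p)+W'(\mathbf i)+w'_{i_m}(q).\tag{11}$$
Here $W'-W$ is a sum of errors attached to the nodes and steps of the route. These errors do not depend on $p$ or $q$, and our choice of $R$ and $\delta$ makes them as small as we wish. Once $|W'-W|<1/10$, only $F$-routes can maximize (11).

**Step 4: making all $F$-routes tie.** Since $F$ is a forest, there is a function on its nodes whose increment along each edge is the error on that edge plus the error at its head. Hence there are small numbers $\alpha_i,\beta_i$ with $W'(\mathbf i)=-\alpha_{i_0}-\beta_{i_m}$ on all $F$-routes. We may assume that $|\alpha_i|,|\beta_i|\le\rho/4$.

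Let $\lambda$ assign a number in $[-\rho/4,\rho/4]$ to each tree of $F$, with $0$ for the tree containing $(1,0)$. Regard $\lambda$ as a function on nodes. By (10), for every $\lambda$ and all values of the free coordinates in $[-\rho,\rho]$, there are $p\in K$ and $q\in K'$ such that
$$w_i(p)-\alpha_i-\lambda(i,0)\quad\text{and}\quad w'_i(q)-\beta_i+\lambda(i,m)\quad\text{do not depend on }i.\tag{12}$$
For such a pair, the maximizers of (11) are exactly the $F$-routes.

**Step 5: for almost every $\lambda$, the network contains a copy of $G$.** Join the points $v^*$ by $\Lambda'$-geodesics along the edges of $F$. Also join $p$ to level $0$, and level $m$ to $q$. All these segments lie in $\Gamma(p;q)$.

Consider two segments between the same two levels. If they have no common end, they are disjoint; otherwise switching would give an optimal route outside $F$. If they have a common end, then by Lemma 5 they agree on an interval containing that end, and nowhere else. So each layer contains exactly one merge or split, as in $G$. These branch points are distinct, since no vertex has degree four.

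Now suppose that the segments from $p$ to $v^*$ and $\tilde v^*$ meet at a point other than $p$. If $v$ and $\tilde v$ lie in the same tree, we get a cycle avoiding $p$ and $q$, which is impossible. So they lie in different trees. Some tame point $o$ lies on geodesics from $p$ to both $v^*$ and $\tilde v^*$. Thus
$$\Lambda'(p;v^*)-\Lambda'(p;\tilde v^*)=\Lambda'(o;v^*)-\Lambda'(o;\tilde v^*).$$
The right side has countably many possible values. By Step 3 and (12), the left side is $\lambda(v)-\lambda(\tilde v)$ plus a constant. So this happens only for a null set of $\lambda$. The same argument applies at $q$. For all other $\lambda$, our segments form a copy of $G$.

**Step 6: dimension.** Let $P$ be the nonempty set of pairs obtained from these $\lambda$. By (12), the free coordinates and $\lambda$ are functions of $(p;q)$. Measure space coordinates by $|\cdot|^{1/2}$, time coordinates by $|\cdot|^{1/3}$, and $\lambda$ by $|\cdot|$. Then the map from $P$ to the parameters is Hölder of every exponent less than $1$.

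If $d(G)>0$, its image has positive Lebesgue measure. A ball of radius $r$ in the parameter space has volume of order $r^{D_k+D_\ell+c-1}=r^{d(G)}$. Hence $\dim P\ge d(G)$.

Suppose that the network of a pair in $P$ is strictly larger than our copy of $G$. Its graph $G'$ then has more faces and no smaller degrees at $p$ and $q$. By (7), $0\le d(G')<d(G)$. So there are no such pairs if $d(G)=0$. Otherwise they form a set of dimension less than $d(G)$, by Section 6.

By absolute continuity, with positive probability the time strip $[-3,m+3]$ of $L$ contains a nonempty subset of $N(G)$ of dimension at least $d(G)$. Disjoint translates of this strip are independent, so almost surely infinitely many of them do. ∎

This proves Theorem 1, and all of Theorem 2 except the statement about density.

## 8. Density

If $G$ has a bridge, every path from $p$ to $q$ uses it. By condition 3, there is no split before the bridge and no merge after it. So a graph with a bridge is determined by $(k,\ell)$.

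Fix a rational pair $(p_0;q_0)$. By uniqueness, compactness and Lemma 4(a), it has arbitrarily small neighbourhoods $U\times U'$ in which all geodesics pass through one interior point $w$. Every network with endpoints in $U\times U'$ therefore has a bridge. It follows that $N(G)$ is nowhere dense when $G$ has no bridge.

In $U\times U'$, the degree of $p$ does not depend on $q$, nor the degree of $q$ on $p$. Since $q_0$ has degree one, the degree of $p$ is the number of geodesics from $p$ to $q_0$. By time reversal, it remains to find points of $U$ with exactly two and exactly three geodesics to $q_0$.

Write $p_0=(x_0,s_0)$. Choose a box $B=[x_0-3\delta,x_0+3\delta]\times[s_0,r]\subset U$. Take $r$ rational and so close to $s_0$ that geodesics from $B$ to $q_0$ move less than $\delta$ before time $r$. Those from the bottom of $B$ take finitely many positions at time $r$. Start a geodesic just below some other point of $(x_0-\delta,x_0+\delta)\times\{r\}$. This gives a point $a$ of that segment which lies on a geodesic to $q_0$ from the interior of $B$, but on none from the bottom.

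Let $p\in B$ be an earliest point with a geodesic to $q_0$ through $a$. Its time $s$ lies in $(s_0,r)$. Consider the section of $B$ at a time $s'<s$. It is covered by two nonempty closed sets: the points with a geodesic passing left of $a$, and those with one passing right of $a$. So some point $p_{s'}$ has both.

Let $p^*$ be a limit point of $p_{s'}$ as $s'\uparrow s$. By Lemma 4(a), it has geodesics passing strictly left and strictly right of $a$. One of these meets the geodesic from $p$ to $a$. Switching gives a third geodesic from $p^*$, through $a$. So $p^*$ has degree three.

Finally, only countably many points of $U$ have degree three. Indeed, take tame points $a_1,a_2,a_3$ at a common time on the three edges leaving such a point $p'$. Then $L(p';a_i)+L(a_i;q_0)$ does not depend on $i$, so the $a_i$ determine $p'$ by Lemma 8. There are uncountably many points $p_{s'}$, so one of them has degree two. This completes the proof of Theorem 2. ∎
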